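\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Isomorphism classes of scattered and type I C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small Let $1\le\alpha<\omega_1$. We construct continuum many separable scattered C*-algebras of Szlenk index $\omega^{\alpha+1}$ which are pairwise non-isomorphic as Banach spaces. Their isomorphism relation cannot even be classified by the orbits of a Polish group action. Thus the Bessaga--Pe{\l}czy\'nski classification has no noncommutative counterpart at any index above $\omega$. By the same method we construct a separable type I C*-algebra which is not completely isomorphic to its opposite algebra. More generally, a single Banach space underlies continuum many separable nuclear C*-algebras, no two of which are isomorphic as operator spaces.}

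\section{Introduction}

This paper concerns the classification of separable C*-algebras as Banach spaces and as operator spaces. We begin with the notions involved. Let $X$ be a Banach space, $K\subset X^*$ a weak*-compact set and $\eps>0$. Deleting from $K$ its relatively weak*-open subsets of diameter at most $\eps$ leaves a set $s_\eps(K)$. We iterate this operation, taking intersections at limit ordinals. The \emph{Szlenk index} of $X$ is
\[
Sz(X)=\sup_{\eps>0}\min\{\alpha:s_\eps^\alpha(B_{X^*})=\emptyset\},
\]
where $\min\emptyset=\infty$. A linear map $T$ between C*-algebras is \emph{completely bounded} if $\|T\|_{cb}=\sup_n\|\mathrm{id}_{M_n}\otimes T\|<\infty$, and is a \emph{complete isomorphism} if it also has a completely bounded inverse. The word ``isomorphic'' alone will refer to Banach spaces. The opposite algebra $\A^{\op}$ is the Banach space $\A$ with the same involution and the reversed product.

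The commutative theory is complete. By C. Bessaga and A. Pe{\l}czy\'nski \cite{BP}, A.A. Miljutin \cite{Mi} and C. Samuel \cite{Sa}, the Szlenk index determines an infinite dimensional separable commutative C*-algebra up to isomorphism. At the other extreme, J. Arazy \cite{Ar} classified the matroid algebras, S.C. Power \cite{Po} showed that all AF algebras not of type I are isomorphic, and E. Kirchberg \cite{Ki} proved that all separable nuclear C*-algebras not of type I are completely isomorphic. For nuclear algebras, therefore, only type I remains; see H.P. Rosenthal \cite{Ro} for a survey. The first case to consider is that of a separable dual, that is, of separable scattered algebras. P. Wojtaszczyk \cite{Wo} showed that only three infinite dimensional duals occur. Power \cite{Po} divided these algebras into three types, and expected each type to contain an ordinal scale like the commutative one. L. Cheng and Z. Yu \cite{CY} computed the Szlenk index of every C*-algebra. Two questions are then natural. Can the Szlenk index be supplemented by further ordinals to give a classification? And do isomorphism and complete isomorphism coincide for separable nuclear C*-algebras, as they do in the commutative case and outside type I?

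We answer both questions negatively. Call $\Lambda\subset\N^2$ \emph{bounded} if its projection on the first coordinate is finite. For each $1\le\alpha<\omega_1$ we construct separable scattered C*-algebras $\B_\Lambda$, $\Lambda\subset\N^2$, such that $Sz(\B_\Lambda)=\omega^{\alpha+1}$ and
\[
\B_\Lambda\text{ is isomorphic to }\B_{\Lambda'}\iff\Lambda\triangle\Lambda'\text{ is bounded}
\]
(Theorem \ref{scattered}). This excludes any Borel classification by countable structures, or by orbits of a Polish group. At the index $\omega$ there are just three classes, so the range of $\alpha$ is optimal. We also construct separable type I C*-algebras $\D_\Lambda$, all with the same underlying Banach space, such that $\D_\Lambda^{\op}=\D_{\N^2\setminus\Lambda}$ and
\[
\D_\Lambda\text{ is completely isomorphic to }\D_{\Lambda'}\iff\Lambda\triangle\Lambda'\text{ is bounded}
\]
(Theorem \ref{opposite}). In particular $\D_\Lambda$ is not completely isomorphic to its opposite. Nuclear C*-algebras which are not $*$-isomorphic to their opposites are known: see N.C. Phillips \cite{Ph} for continuous trace examples and \cite{Op} for a simple separable one. By Kirchberg's theorem, the latter is still completely isomorphic to its opposite.

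Both results come from Theorem \ref{local}, which concerns algebras built on trees with a different graph at each node. Its proof uses the classical device, going back to \cite{BP}, of choosing a branch along which a bounded operator has few large jumps. We measure the jumps by the noncommutative little Grothendieck inequality. The graphs are obtained by the deletion method of P. Erd\H os \cite{Er}, with a counting argument in the spirit of the entropy inequalities for random regular graphs \cite{BS}. The second result also uses an Euler class obstruction, a tool familiar from the work of J. Villadsen \cite{Vi}.

\section{Preliminaries}

Following S. Ghasemi and P. Koszmider \cite{GK}, define ideals $\A^{(\alpha)}$ of a C*-algebra $\A$ as follows: $\A^{(0)}=0$, the ideal $\A^{(\alpha+1)}/\A^{(\alpha)}$ is generated by the minimal projections of $\A/\A^{(\alpha)}$, and closed unions are taken at limits. Let $i(\A)$ be the least $\alpha$ with $\A^{(\alpha)}=\A$. It exists exactly when $\A$ is scattered.

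\begin{theorem}[L. Cheng and Z. Yu \cite{CY}]\label{CY}
If $\A$ is an infinite dimensional scattered C*-algebra, then $Sz(\A)$ is the least ordinal $\omega^\beta$ exceeding $i(\A)$.
\end{theorem}

For a positive functional $\psi$ we use the Hilbertian seminorm
\[
\|b\|_\psi=\psi(b^*b+bb^*)^{1/2}.
\]

\begin{theorem}[U. Haagerup \cite{Ha}]\label{GT}
For every bounded linear map $U$ from a C*-algebra into a Hilbert space there are states $\psi_1,\psi_2$ such that $\|Ub\|^2\le\|U\|^2(\psi_1(b^*b)+\psi_2(bb^*))$ for all $b$.
\end{theorem}

The relation $E_1$ is eventual equality of sequences of subsets of $\N$.

\begin{theorem}[A.S. Kechris and A. Louveau \cite{KL}]\label{KL}
$E_1$ is not Borel reducible to the orbit equivalence relation of a Borel action of a Polish group on a standard Borel space.
\end{theorem}

We also need two standard facts.

\begin{lemma}\label{BU}
Let $f_1,\dots,f_m$ be continuous complex functions on the unit sphere of $\CC^{m+1}$. Suppose that $f_i(\vartheta\zeta)=\vartheta^{a_i}f_i(\zeta)$ for $|\vartheta|=1$, where the $a_i$ are non-zero integers. Then the $f_i$ have a common zero.
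\end{lemma}
\begin{proof}
They define a section of a sum of $m$ line bundles over $\CC P^m$. Its Euler class is $\pm a_1\cdots a_m\ne0$ in $H^{2m}(\CC P^m;\mathbb Z)=\mathbb Z$.
\end{proof}

\begin{lemma}\label{measure}
Let $\varphi$ be a bounded functional on a unital C*-algebra with centre $C(Y)$. There is a positive measure $\mu_\varphi$ on $Y$, of mass $\|\varphi\|$, such that $|\varphi(fb)|\le\|b\|\int f\,d\mu_\varphi$ for all $b$ and all $f\in C(Y)_+$.
\end{lemma}
\begin{proof}
Write $\varphi=\langle\pi(\cdot)\xi,\xi'\rangle$ with $\|\xi\|^2=\|\xi'\|^2=\|\varphi\|$. Then $|\varphi(fb)|\le\|b\|\,\|\pi(f)^{1/2}\xi\|\,\|\pi(f)^{1/2}\xi'\|$, so the mean of the measures given by $\xi$ and $\xi'$ will do.
\end{proof}

For vectors $\xi,\xi'$ we write $\xi\xi'^*$ for the operator $\langle\cdot,\xi'\rangle\xi$.

\section{Models of graphs of large girth}

Graphs are finite and simple. We write $y\sim y'$ for adjacent vertices, and $y\simeq y'$ if $y\sim y'$ or $y=y'$. The girth is the length of a shortest cycle.

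\begin{definition}\label{model}
An \emph{$(L,d)$-model} of a graph $H$ in a graph $G$ is a non-empty set $W\subset V(H)\times V(G)$ such that
\begin{itemize}
\item[(a)] each $y\in V(G)$ occurs in at most $L$ elements of $W$;
\item[(b)] for each $(v,y)\in W$ there are at least $d$ vertices $v'\sim v$ such that $(v',y')\in W$ for some $y'\simeq y$.
\end{itemize}
\end{definition}

We call $v$ the \emph{label} and $y$ the \emph{position} of $(v,y)$. Subsets of $V(H)\times V(G)$ are regarded as graphs, with $(v,y)\sim(v',y')$ when $v\sim v'$ and $y\simeq y'$.

\begin{lemma}\label{order}
Suppose that $H$ has no $(L,4)$-model in $G$, and that $W_0$ satisfies {\rm(a)}. Then there are sets $\beta(v,y)\subset V(H)$, $(v,y)\in W_0$, of size at most $3$, such that
\[
(v,y)\sim(v',y')\text{ in }W_0\quad\Longrightarrow\quad v'\in\beta(v,y)\text{ or }v\in\beta(v',y').
\]
\end{lemma}
\begin{proof}
Every non-empty subset of $W_0$ has an element violating (b). Remove such elements one at a time, and let $\beta(v,y)$ consist of the labels of the neighbours of $(v,y)$ still present when it is removed.
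\end{proof}

In the next three lemmas $\Delta\ge2$ is an integer, the graphs $H$, $G$ and $\Gamma$ have maximum degree at most $\Delta$, and $H$ has finite girth $g$. A $(\Delta,3)$-model $W$ then has maximum degree at most $2\Delta^2$. From each $w\in W$ we grow in $W$ a complete binary tree $\mathsf T_w$ of depth $\lfloor(g-1)/2\rfloor$, giving the two children of each node labels which differ from each other and from the label of that node's parent. All nodes of $\mathsf T_w$ have different labels, by the definition of $g$. Each position occurs at most $\Delta$ times in $\mathsf T_w$.

\begin{lemma}\label{light}
Let $0<\eta<1$. If $g$ is large enough in terms of $\Delta$ and $\eta$, then every $(\Delta,4)$-model $W$ of $H$ in $G$ contains a $(\Delta,3)$-model $W'$ in which no label occurs more than $\eta|W'|$ times.
\end{lemma}
\begin{proof}
Choose $I$ with $(1-\eta)^I<(2\Delta^2)^{-\rho}$, where $\rho$ is the least integer with $2^\rho>2I$. Assume $g>\max\{2I+1,2\rho\}$. Call $R\subset V(H)$ closed if each vertex outside $R$ has at most one neighbour in $R$. Let $W_R$ consist of the elements of $W$ with label outside $R$. If $|R|\le2I$, then each $\mathsf T_w$ has a node of depth $\rho$ in $W_R$, and so
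\begin{equation}\label{size}
|W_R|\ge(2\Delta^2)^{-\rho}|W|.
\end{equation}
If $R$ is also closed, then $W_R$ is a $(\Delta,3)$-model.

Start with $R=\emptyset$. If a label occurs more than $\eta|W_R|$ times in $W_R$, add it to $R$. Then add, one at a time, vertices with at least two neighbours in $R$, until $R$ is closed. Repeat this procedure. While $|R|\le2I+1$, the set $R$ spans a forest. An addition of the first kind raises its number of components by at most one, and an addition of the second kind lowers that number. Hence $|R|\le2i$ after $i\le I$ rounds. After $I$ rounds we would have $|W_R|\le(1-\eta)^I|W|$, contrary to \eqref{size}. So the procedure stops earlier, and we take $W'=W_R$.
\end{proof}

Let $W$ be a model of $H$ in $\Gamma$, and let $D$ be a set of edges of $\Gamma$. Delete the edges of $W$ lying over edges of $D$. We denote by $W^D$ the union of those components of the resulting graph which have at least $g/3$ elements.

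\begin{lemma}\label{edges}
There is $M=M(\Delta)$ such that the following holds when $g$ is large enough in terms of $\Delta$. Let $W$ be a $(\Delta,3)$-model of $H$ in $\Gamma$, and suppose that each of the $u$ vertices of $\Gamma$ is a position. Then $\Gamma$ has a set $D$ of at least $u/M$ edges with this property: for each $\{y,y'\}\in D$ there are $w,w'\in W^D$ whose labels are at distance at most $M$ in $H$, and whose positions are at distance at most $M$ in $\Gamma-D$ from $y$ and $y'$ respectively.
\end{lemma}
\begin{proof}
Fix $R$ with $2^R>2\Delta$, and let $w\in W$. Within $\Delta^{2R+4}$ steps, a branch of $\mathsf T_w$ reaches an element $w'$ whose position is at distance exactly $2R+3$ from that of $w$. Fix a geodesic between these positions, and let $f_w$ be its middle edge. At most $2\Delta$ nodes of $\mathsf T_w$ lie over the ends of $f_w$, and none of them has depth at most $R$. So one of the $2^R$ subtrees rooted at depth $R$ contains no such node. Fix this subtree and the path from $w$ to its root. Do the same in $\mathsf T_{w'}$.

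Put each edge of $\Gamma$ in a set $D_0$ independently with probability $p<1/\Delta$. Call a node blocked if its position is an end of an edge in $D_0$. Call $w$ successful if
\begin{itemize}
\item[(i)] $f_w\in D_0$;
\item[(ii)] no other edge of the geodesic, and no edge under the two paths, is in $D_0$;
\item[(iii)] each of the two subtrees has a branch from its root to a leaf with no blocked node.
\end{itemize}
If (iii) fails for a subtree, then the first blocked nodes on its branches are the leaves of a full binary tree with the same root. There are at most $4^m$ such trees with $m$ leaves. Among the positions of $m$ nodes, at least $m/(2\Delta^2)$ are distinct and pairwise non-adjacent, and these are blocked independently. So (ii) or (iii) fails with probability at most
\[
(4R+2)p+2\sum_{m\ge1}4^m(\Delta p)^{m/(2\Delta^2)},
\]
which is at most $1/2$ for a suitable $p=p(\Delta)$. Conditions (ii) and (iii) are independent of (i), so $w$ is successful with probability at least $p/2$.

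Choose $D_0$ with at least $p|W|/2\ge pu/2$ successful elements, and let $D$ be the set of their edges $f_w$. An edge equals $f_w$ for at most $2\Delta^{R+3}$ elements $w$, which gives the bound on $|D|$. If $w$ is successful, then the geodesic loses only $f_w$, and a whole branch of each of $\mathsf T_w$ and $\mathsf T_{w'}$ survives. Hence $w,w'\in W^D$ have the required property.
\end{proof}

Let $\mathbb G(n,p)$ be the random graph on $n$ vertices whose edges are present independently with probability $p$.

\begin{lemma}\label{random}
There is $g(\Delta)$ with the following property. Suppose that $g\ge g(\Delta)$, $|V(H)|\le\Delta^g$ and $0<c\le\Delta$. Then, with probability tending to $1$ as $n\to\infty$, the graph $H$ has no $(\Delta,4)$-model in any subgraph of $\mathbb G(n,c/n)$ of maximum degree at most $\Delta$.
\end{lemma}
\begin{proof}
Let $\eta=\eta(\Delta)$ be small. Call $\Gamma$ special if it carries a $(\Delta,3)$-model $W$ of $H$ in which every vertex of $\Gamma$ is a position and no label occurs more than $\eta\Delta|V(\Gamma)|$ times. By Lemma \ref{light} it suffices to exclude special subgraphs.

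Let $\Gamma$ be special, with vertex set $\{1,\dots,u\}$ and $m$ edges, and take $D$ from Lemma \ref{edges}. Every component of $\Gamma-D$ contains the position of an element of $W^D$. If the component meets an edge of $D$, this follows from that lemma. Otherwise it is a component of $\Gamma$, and a whole tree $\mathsf T_w$ lies over it. So each component has at least $g/(3\Delta)$ vertices, and $m-|D|\ge u-3\Delta u/g$. For $g>3\Delta M$ this gives $m>u$.

We now count these graphs for given $u$ and $m$. The constants $M_1,M_2$ below depend only on $\Delta$. There are at most $\Delta u$ choices for $\delta=|D|$, and then at most
\[
(u^2/2)^{m-\delta}/(m-\delta)!\le e^uu^{m-\delta}
\]
choices for $\Gamma-D$. Next we specify the set $W^D$. We give the number of its elements over each vertex, and a rooted spanning tree of each of its components; each element has at most $2\Delta^2$ possible parents. There are at most $3\Delta u/g$ roots, so their labels can be chosen in at most $\Delta^{3\Delta u}$ ways. Every other label is one of at most $\Delta$ neighbours of the parent's label. Thus there are at most $M_1^u$ choices for $W^D$.

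Finally we specify $D$. Select one end of each of its edges. The resulting multiset can be chosen in at most $(\Delta+1)^u$ ways. Given a selected end $y$, use the notation of Lemma \ref{edges}. There are at most $M_1$ choices for $w$, then $M_1$ for the label of $w'$, then $\eta\Delta u$ for $w'$, and then $M_1$ for $y'$. If $M_2\eta<1$, the total count is therefore at most
\[
M_2^u(M_2\eta)^{u/M}u^m.
\]
Choose $\eta$ so that this is at most $(6\Delta^\Delta)^{-u}u^m$. The expected number of special subgraphs is then at most
\[
\sum_{u\le n}\ \sum_{u<m\le\Delta u}\Big(\frac{3n}u\Big)^u\frac{u^m}{(6\Delta^\Delta)^u}\Big(\frac\Delta n\Big)^m\le\frac\Delta n\sum_{u\ge1}\frac{u^2}{2^u}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{theorem}\label{graphs}
Let $k_1,k_2,\ldots\ge2$ be integers. There are graphs $X_i$ of minimum degree at least $k_i$ with the following property. For every $L$ there is $i_L$ such that $X_i$ has no $(L,4)$-model in $X_l$ whenever $i\ge i_L$, $l\ne i$ and $k_i,k_l\le L$.
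\end{theorem}
\begin{proof}
Put $c=8k_l$ and $\Delta_l=4c^2$. With probability tending to $1$, the graph $\mathbb G(n,c/n)$ has at least $3k_ln$ edges. The expected number of edges meeting a vertex of degree greater than $\Delta_l$ is at most $c^2n/\Delta_l=n/4$. The expected number of cycles of length at most $\log n/(2\log c)$ is at most $2\sqrt n$. Delete those edges, and one edge of each such cycle. For large $n$, with probability at least $1/2$, at least $k_ln$ edges remain. What remains then has a subgraph $X_l$ with all degrees in $[k_l,\Delta_l]$. Its girth $g_l$ exceeds $\log n/(2\log c)$, so $|V(X_l)|\le\Delta_l^{g_l}$.

Choose the $X_l$ successively in this way. By Lemma \ref{random}, taking $n$ large at each step, we can arrange that
\begin{itemize}
\item[(i)] $g_l>l$, and $g_l>l|V(X_i)|$ for $i<l$;
\item[(ii)] $X_i$ has no $(\Delta,4)$-model in $X_l$ if $i<l$, $\max\{\Delta_i,\Delta_l\}\le\Delta\le l$ and $g_i\ge g(\Delta)$.
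\end{itemize}
Given $L$, put $\Delta=256L^2$ and $i_L=\max\{\Delta,g(\Delta)\}$. For $l>i$ use (ii). For $l<i$, note that a model of $X_i$ has at least $g_i$ elements, because its labels contain a cycle. By (i) this contradicts Definition \ref{model}(a).
\end{proof}

\section{Isomorphisms and complete isomorphisms of C*-algebras}

For $\lambda\in\N^2$ let $r(\lambda)\ge1$ be its first coordinate. Take disjoint trees $\mathcal T_\lambda$, where $\mathcal T_\lambda$ is a copy of the set of sequences of natural numbers of length at most $r(\lambda)^3+2$, ordered by extension. By Theorem \ref{graphs} we can attach to each $t\in\mathcal T_\lambda$ a graph $X_t$, with vertex set $V_t$ and minimum degree at least $2r(\lambda)^2$, so that the following holds.
\begin{itemize}
\item[$(*)$] Given $L$ and finitely many of the trees, for all but finitely many of their nodes $t$ the graph $X_t$ has no $(L,4)$-model in $X_s$ for any other of their nodes $s$. A fortiori it has none in a one-point graph.
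\end{itemize}

For a graph $X$, consider the Hilbert space with orthonormal basis $\delta_{vv'}$ indexed by the oriented edges. Let $M(X)$ be the direct sum, over the edges $\{v,v'\}$, of the algebras $M_2$ acting on ${\rm span}\{\delta_{vv'},\delta_{v'v}\}$. It contains $C(V(X))$, acting by $f\delta_{vv'}=f(v)\delta_{vv'}$.

Suppose that each node $t$ also carries a non-zero Hermitian vector bundle over a compact metric space $Z_t$, of constant rank, and that these ranks are bounded on each tree. Let $Q_t$ be its algebra of continuous endomorphisms, with fibres $Q_t(z)$. For the scattered examples we shall simply take $Q_t=\CC$. Fix a countable dense set $Z_t^0\subset Z_t$. To each child $t'$ of $t$ assign a point $z(t')\in Z_t^0$, using each point infinitely often. Put $P_t=\CC$ at the roots, and define
\[
F_t=P_t\otimes Q_t\otimes C(V_t),\qquad P_{t'}=P_t\otimes Q_t(z(t'))\otimes M(X_t).
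\]
Evaluation at $z(t')$ gives a unital $*$-homomorphism $F_t\to P_{t'}\subset F_{t'}$. By composition we obtain $\kappa_{ts}:F_t\to F_s$ for $t\le s$. Define $\iota_t:F_t\to\prod_sF_s$ by
\[
\iota_t(a)(s)=\kappa_{ts}(a)\ \text{ if }s\ge t,\qquad\iota_t(a)(s)=0\ \text{ otherwise},
\]
and let
\[
\A_\lambda=\overline{\rm span}\{\iota_t(F_t):t\in\mathcal T_\lambda\},\qquad\A_\Lambda=\Big(\bigoplus_{\lambda\in\Lambda}\A_\lambda\Big)_{c_0}.
\]
Each $\A_\lambda$ is a separable subhomogeneous C*-algebra, so all irreducible representations of $\A_\Lambda$ are finite dimensional. The projections $e_t=\iota_t(1)$ are central.

Let $\Sigma$ be a finite set of nodes which is \emph{initial}, that is, closed under passing to predecessors. Restriction to $\Sigma$ is a $*$-isomorphism of $\sum_{t\in\Sigma}\iota_t(F_t)$ onto $\bigoplus_{t\in\Sigma}F_t$. An element $a$ of this subalgebra has $a(s)=\kappa_{ts}(a(t))$, where $t$ is the last node of $\Sigma$ with $t\le s$, and $a(s)=0$ if there is none. For general $a$, let $E_\Sigma a$ be the element of this subalgebra which agrees with $a$ on $\Sigma$. Then $E_\Sigma$ is a $*$-homomorphism, and $E_\Sigma a\to a$ as $\Sigma$ increases. In particular
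\begin{equation}\label{child}
\|e_{t'}(a-\iota_t(a(t)))\|\to0\quad\text{as $t'$ runs through the children of $t$.}
\end{equation}

For $K=[0,\omega^{\omega^\alpha}]$ with $\alpha<\omega_1$, the algebra $C(K)$ arises in the same way from a countable well-founded tree with $F_s=\CC$ at every node. We give these nodes one-point graphs and one-point spaces $Z_s$.

\begin{theorem}\label{local}
Let $C\ge1$ and $r(\lambda)\ge(204C^2)^2$. Let $\B$ be $\A_\Lambda$ or $\A_\Lambda\oplus C(K)$. Suppose that $T:\A_\lambda\to\B$ and $S:\B\to\A_\lambda$ are linear maps of norm at most $C$ with $ST=\mathrm{id}$.
\begin{itemize}
\item[(a)] Then $\lambda\in\Lambda$.
\item[(b)] For each $t\in\mathcal T_\lambda$, let there be given a point $z_t\in Z_t^0$, unit vectors $\zeta_{t,0},\dots,\zeta_{t,n_t}$ in the fibre at $z_t$, where $n_t\ge1$, and contractions $q_{t,k}\in Q_t$ with $q_{t,k}(z_t)=\zeta_{t,0}\zeta_{t,k}^*$ for $1\le k\le n_t$. Put $\rho_t(b)=b(t)(z_t)$. Then there are a node $t\in\mathcal T_\lambda$, a contraction $x\in P_t\otimes C(V_t)$ and a positive functional $\psi$ of norm at most $1$ on the range of $\rho_t$ such that
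\[
\frac1{n_t}\sum_{k=1}^{n_t}\big\|\rho_t\big(T\iota_t(x\otimes q_{t,k})\big)\big\|_\psi\ge\frac1{4C}.
\]
\end{itemize}
\end{theorem}

Data as in (b) always exist, so we fix them and prove both parts together. Put $r=r(\lambda)$, $N=r^3+2$ and $\eps=r^{-2}$. If $\lambda\notin\Lambda$ and $t\in\mathcal T_\lambda$, we interpret $e_t$ as $0$ in $\B$.

\medskip\noindent{\bf The choice of a branch}

We shall choose a branch $t_0<\dots<t_N$ of $\mathcal T_\lambda$ with $z(t_{i+1})=z_{t_i}$. A \emph{path} is a sequence $\gamma=(v_i,v_i',k_i,\tau_i)_{i=0}^N$, where $(v_i,v_i')$ is an oriented edge of $X_{t_i}$, $1\le k_i\le n_{t_i}$ and $\tau_i\in\{0,1\}$. Paths carry the uniform probability. For $1\le j\le r^3$, let $\theta_j$ be the involution of the set of paths which interchanges $v_j$ and $v_j'$ and changes $\tau_{j+1}$. Put
\[
(\zeta_i,q_i)=(\zeta_{t_i,0},q_{t_i,k_i})\ \text{ if }\tau_i=0,\qquad(\zeta_i,q_i)=(\zeta_{t_i,k_i},q_{t_i,k_i}^*)\ \text{ if }\tau_i=1.
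\]
Letting $C(V_{t_i})$ act on $\ell_2(V_{t_i})$, we regard $\rho_{t_i}$ as a representation. Define a unit vector in its space, and a projection in $\A_\lambda$, by
\begin{align*}
\xi_i(\gamma)&=\bigotimes_{l<i}(\zeta_l\otimes\delta_{v_lv_l'})\otimes\zeta_i\otimes\delta_{v_i},\\
p_i(\gamma)&=\iota_{t_i}\Big(\bigotimes_{l<i}(1\otimes\delta_{v_lv_l'}\delta_{v_lv_l'}^*)\otimes1\otimes1_{\{v_i\}}\Big).
\end{align*}
Then $p_0\ge p_1\ge\cdots$. Let $a_j(\gamma)$ be obtained from $p_{j+1}(\gamma)$ by replacing the factor $\delta_{v_jv_j'}\delta_{v_jv_j'}^*$ by $\delta_{v_jv_j'}\delta_{v_j'v_j}^*$, and the unit of $Q_{t_{j+1}}$ by $q_{j+1}$. It is a contraction, $p_{j+1}a_j=a_j$, and
\begin{equation}\label{aj}
\rho_{t_N}(a_j(\gamma))\xi_N(\theta_j\gamma)=\xi_N(\gamma),\qquad p_i(\gamma)a_j(\gamma)=a_j(\gamma)p_i(\theta_j\gamma)\quad(i>j).
\end{equation}
The finitely many elements $p_i(\gamma)a_j(\gamma)$ with $j<i$ are the \emph{tests of level $i$}, and $v_i$ is the \emph{label} of such a test. They are defined as soon as $t_0,\dots,t_i$ are. Tests of level $i$ with different labels lie in orthogonal ideals of $\iota_{t_i}(F_{t_i})$.

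Along with the branch we choose finite initial sets $\Sigma_0\subset\dots\subset\Sigma_{N-1}$ of nodes of $\B$. Write $E_i=E_{\Sigma_i}$ and $\B_i=E_i\B$. The unit $u_i$ of $\B_i$ is central in $\B$. The centre of $\B_i$ is $C(Y_i)$, where
\[
Y_i=\bigsqcup_{s\in\Sigma_i}\widehat{P_s}\times Z_s\times V_s
\]
is the spectrum of $\B_i$. Let $M_i$ bound the dimensions of the irreducible representations of $F_s$, for all $s$ in the trees meeting $\Sigma_i$. By $(*)$, all but finitely many children $t_{i+1}$ of $t_i$ satisfy the following condition.
\begin{itemize}
\item[$(**)$] $t_{i+1}\notin\Sigma_i$, and $X_{t_{i+1}}$ has no $(\lceil M_iC^2/\eps^2\rceil,4)$-model in $X_s$ for any $s\ne t_{i+1}$ in a tree meeting $\Sigma_i$.
\end{itemize}
Start with the root $t_0$, with $\Sigma_0=\emptyset$, and with any child $t_1$ such that $z(t_1)=z_{t_0}$. For $1\le i<N$, given $t_i$ and $\Sigma_{i-1}$, we proceed in three steps.

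\emph{Step 1.} Choose $\Sigma_i$, containing $t_i$ if $\lambda\in\Lambda$, so that
\begin{equation}\label{approx}
\|Tc-E_iTc\|\le\eps\quad\text{for all tests $c$ of level $i$.}
\end{equation}
Call $s\in\Sigma_i$ \emph{regular} if $s\ne t_i$ and the tree of $s$ meets $\Sigma_{i-1}$. Let $Y_i^{\rm reg}$ be the part of $Y_i$ over the regular nodes. For $j<i$ consider the functionals
\begin{equation}\label{phi}
\varphi(b)=\langle\rho_{t_i}(Sb)\xi_i(\theta_j\gamma),\xi_i(\gamma)\rangle,\qquad b\in\B_i.
\end{equation}
There are finitely many, and they do not depend on $v_i'$. For each fix a measure $\mu_\varphi$ on $Y_i$ as in Lemma \ref{measure}. Its mass is at most $C$.

For regular $s$ choose finitely many disjoint open subsets of $Z_s$, called cells, whose union has full measure for the projection of each $\mu_\varphi$ on $Z_s$. Using balls with null boundaries, we can make them so small that, for every test $c$ of level $i$, each function $z\mapsto\|(Tc)(s)(\pi,z,y)\|$ varies by at most $\eps$ on each cell. Then choose continuous functions $\chi_s:Z_s\to[0,1]$, vanishing off the cells, such that the function $\chi$ they define on $Y_i^{\rm reg}$ satisfies $\int_{Y_i^{\rm reg}}(1-\chi)\,d\mu_\varphi\le\eps$ for all $\varphi$.

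\emph{Step 2.} Fix a regular node $s$, a point $\pi\in\widehat{P_s}$ and a cell $O$. Let $W_0$ be the set of $(v,y)\in V_{t_i}\times V_s$ such that
\[
\|(Tc)(s)(\pi,z,y)\|>2\eps
\]
for some $z\in O$ and some test $c$ of level $i$ with label $v$. This norm then exceeds $\eps$ throughout $O$. Fix $y$ and $z\in O$, and take one such test $c_v$ for each $v$ with $(v,y)\in W_0$. All sums $\sum\pm c_v$ are contractions. Averaging over the signs the squared Hilbert--Schmidt norm of $T(\sum\pm c_v)(s)(\pi,z,y)$, we find that there are at most $M_{i-1}C^2/\eps^2$ such $v$. So $(**)$, applied to $t_i$, and Lemma \ref{order} provide sets $\beta(v,y)$. Put $\beta(v,y)=\emptyset$ outside $W_0$. Both $W_0$ and $\beta$ depend on $(s,\pi,O)$, but not on a path.

For a path $\gamma$ define $h_i=h_i(\gamma)\in C(Y_i)$ as follows. Outside $Y_i^{\rm reg}$ it is $1$. At $(\pi,z,y)\in Y_i^{\rm reg}$ it is $\chi_s(z)$ if $z$ lies in a cell and $v_i'\notin\beta(v_i,y)$, and is $0$ otherwise. Let $U_i(\gamma)\subset Y_i^{\rm reg}$ be the open set of points such that
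\[
z\text{ lies in a cell},\qquad(v_i,y)\in W_0,\qquad v_i'\notin\beta(v_i,y).
\]
We regard bounded Borel functions on $Y_i$ as central elements of $\B_i^{**}\subset\B^{**}$, and define the projection
\[
f_i(\gamma)=1-1_{Y_i^{\rm reg}\setminus U_i(\gamma)}\in\B^{**}.
\]
Both $h_i$ and $f_i$ depend only on $(v_i,v_i')$. Where $(1-f_i)h_i\ne0$ we have $(v_i,y)\notin W_0$. Therefore
\begin{equation}\label{label}
\|(1-f_i)h_iE_iT(p_ia_j)\|\le2\eps\qquad(j<i).
\end{equation}

\emph{Step 3.} For $j<i$ put
\[
b_j=b_{j,j}=E_{j+1}Ta_j,\qquad b_{j,i}=h_{j+1}\cdots h_ib_j.
\]
These elements depend on $\gamma$, lie in $\B_i$ and have norm at most $C$. By \eqref{child} we can choose $t_{i+1}$, with $z(t_{i+1})=z_{t_i}$ and satisfying $(**)$, so that
\begin{equation}\label{generic}
\|e_{t_{i+1}}(a-\iota_{t_i}(a(t_i)))\|\le\eps\quad\text{for all }a=S((1-h_i)b_{j,i-1}),\ j<i.
\end{equation}
This completes the construction. Since the algebras $\B_i$ increase, all the $h_i$ and $f_i$ commute with each other, and those with $i>j$ commute with $b_j$.

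\medskip\noindent{\bf The estimates}

Divide $\{1,\dots,r^3\}$ into the $r^2$ intervals $J=\{\nu r+1,\dots,\nu r+r\}$. For $j\in J$ put
\[
j^*=\nu r+r+1,\qquad\tilde b_j=b_{j,j^*}.
\]
We write $\E$ for the mean over both $j$ and $\gamma$, and define
\[
\Phi_{j,\gamma}(b)=\langle\rho_{t_N}(Sb)\xi_N(\theta_j\gamma),\xi_N(\gamma)\rangle,\qquad b\in\B.
\]
For $\xi=\xi_N(\gamma)$ apply Theorem \ref{GT} to the map $b\mapsto(\rho_{t_N}(Sb)\xi,\overline{\rho_{t_N}(Sb)^*\xi})$, whose norm is at most $\sqrt2C$. Let $\psi_\gamma$ be the mean of the two states. We choose it to depend only on the vector $\xi_N(\gamma)$, and write $\|\cdot\|_\gamma$ for its seminorm. Then
\begin{equation}\label{two}
|\Phi_{j,\gamma}(b)|\le2C\min\{\|b\|_\gamma,\|b\|_{\theta_j\gamma}\}.
\end{equation}
By the Kaplansky density theorem this remains true for the normal extensions to $\B^{**}$.

\begin{lemma}\label{cut}
$\E|1-\Phi_{j,\gamma}(\tilde b_j)|\le5C^2/r$.
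\end{lemma}
\begin{proof}
By \eqref{aj} we have $\Phi_{j,\gamma}(Ta_j)=1$, so $|1-\Phi_{j,\gamma}(b_j)|\le C\eps$. Let $j<i\le j^*$, and let $\varphi$ be the functional \eqref{phi}. The vectors $\xi_N(\gamma)$ and $\xi_N(\theta_j\gamma)$ have the same tensor factors from $\delta_{v_iv_i'}$ onwards. Hence \eqref{generic} gives
\[
|\Phi_{j,\gamma}(b_{j,i-1}-b_{j,i})|\le\eps+|\varphi((1-h_i)b_{j,i-1})|\le\eps+C\int(1-h_i)\,d\mu_\varphi.
\]
Given the other coordinates of $\gamma$, the measure $\mu_\varphi$ is fixed, while $v_i'$ is uniformly distributed over at least $2r^2$ vertices. Since $|\beta(v_i,y)|\le3$, the integral has mean at most $\eps+2C\eps$. So the left side has mean at most $4C^2\eps$. Now sum over the at most $r$ values of $i$.
\end{proof}

\begin{lemma}\label{jump}
There are numbers $\eta_j(\gamma)\ge0$ with $\E\eta_j(\gamma)\le10C/\sqrt r$ and the following property. If $\gamma'\in\{\gamma,\theta_j\gamma\}$ and $e$ is a central projection of $\B^{**}$ with $ef_j(\gamma')=0$, then
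\[
\|e\tilde b_j(\gamma)\|_{\gamma'}\le\eta_j(\gamma').
\]
\end{lemma}
\begin{proof}
For an interval $J$ let $\delta_J(\gamma)$ be the maximum of $\|Tc\|_\gamma$ over the contractions
\[
c=(1-p_i(\gamma'))a_j(\gamma'),\qquad j\in J,\quad j<i\le j^*,\quad\gamma'\in\{\gamma,\theta_j\gamma\}.
\]
By \eqref{aj}, one of the two supports of $c$ lies under $p_{j+1}(\gamma)-p_i(\gamma)$, and the other under $p_j(\theta_j\gamma)\le p_{j-1}(\gamma)-p_j(\gamma)$. So both lie under $p_{\nu r}(\gamma)-p_{\nu r+r+1}(\gamma)$. These projections are orthogonal for different $\nu$ of the same parity. Take a maximizing $c$ for each $J$ and average over signs, separately for the two parities. This gives
\begin{equation}\label{delta}
\sum_J\delta_J(\gamma)^2\le4C^2.
\end{equation}
For $j\in J$ define
\[
\eta_j(\gamma)^2=2C^2\psi_\gamma\big((1-f_j)f_{j+1}\cdots f_{j^*}\big)+r(\delta_J(\gamma)+6\eps)^2,
\]
where $f_i=f_i(\gamma)$. The projections $(1-f_j)f_{j+1}\cdots f_{j^*}$, $j\in J$, are pairwise orthogonal. Together with \eqref{delta}, this shows that
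\[
\E\eta_j(\gamma)^2\le2C^2/r+8C^2/r+72/r^3\le100C^2/r.
\]

Now let $\gamma'$ and $e$ be as in the statement, and write $b=\tilde b_j(\gamma)$. For $i>j$ the elements $h_i,f_i$ are the same for $\gamma$ and $\gamma'$. The projection $f=f_{j+1}\cdots f_{j^*}$ commutes with $b$, and
\[
ef\le(1-f_j(\gamma'))f,\qquad1-f\le\sum_{j<i\le j^*}(1-f_i).
\]
Since the $h_i$ and $f_i$ with $i>j$ commute with each other and with $b_j=b_j(\gamma)$, it follows that
\[
\|eb\|_{\gamma'}^2\le2C^2\psi_{\gamma'}\big((1-f_j(\gamma'))f\big)+\sum_{j<i\le j^*}\|(1-f_i)h_ib_j\|_{\gamma'}^2.
\]
The contraction $(1-f_i)h_i$ commutes with $\B_i$. So \eqref{label} and \eqref{approx} give
\[
\|(1-f_i)h_ib_j\|_{\gamma'}\le\|b_j-E_iT(p_ia_j)\|_{\gamma'}+2\sqrt2\eps\le\delta_J(\gamma')+4\sqrt2\eps.
\]
As $j^*-j\le r$, the lemma follows.
\end{proof}

Consider the central projections $w_j=u_{j-1}(1-e_{t_j})$ of $\B$.

\begin{lemma}\label{away}
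$\E|\Phi_{j,\gamma}(w_j\tilde b_j)|\le40C^2/\sqrt r$.
\end{lemma}
\begin{proof}
Suppose that $(\pi,z,y)\in U_j(\gamma)$ and $(\pi,z,y')\in U_j(\theta_j\gamma)$ lie over the same node. By Lemma \ref{order}, the vertices $y,y'$ are neither equal nor adjacent.

Let $g,g'\in C(Y_j)$ vanish outside $U_j(\gamma)$ and $U_j(\theta_j\gamma)$ respectively. We claim that $g\B g'=0$. At a node of $\Sigma_j$, and on the summand $C(K)$, the values of $g,g'$ are central and have product zero. At any other node $s$ they are zero, or else they come from the last node $s_0\in\Sigma_j$ below $s$. In that case they lie in the tensor factor $P_{s_0}\otimes Q_{s_0}(z)\otimes M(X_{s_0})$ of $F_s$, for some $z$. By the first paragraph, they are not both non-zero in any simple summand of this factor. This proves the claim.

Passing to increasing limits, we see that $1_{U_j(\gamma)}$ and $1_{U_j(\theta_j\gamma)}$ have orthogonal central supports in $\B^{**}$. Also $w_j\le1_{Y_j^{\rm reg}}$, so $w_jf_j=w_j1_{U_j}$. Hence $w_j=e+e'$ for central projections $e,e'$ with $ef_j(\gamma)=e'f_j(\theta_j\gamma)=0$. By \eqref{two} and Lemma \ref{jump},
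\[
|\Phi_{j,\gamma}(w_j\tilde b_j)|\le2C\big(\eta_j(\gamma)+\eta_j(\theta_j\gamma)\big).
\]
It remains to take the mean, noting that $\theta_j$ preserves the probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We have $\tilde b_j=u_{j+1}\tilde b_j$. The central projection $u_{j+1}(1-w_j-e_{t_{j+2}})$ is dominated by
\[
(u_{j+1}-u_{j-1})+(e_{t_j}-e_{t_{j+2}}),
\]
and the sum of these elements over $j$ is at most $4$. So \eqref{two} gives
\[
\E\big|\Phi_{j,\gamma}\big((1-w_j-e_{t_{j+2}})\tilde b_j\big)\big|\le6C^2r^{-3/2}.
\]
Combining this with Lemmas \ref{cut} and \ref{away}, we obtain
\begin{equation}\label{final}
\E|1-\Phi_{j,\gamma}(e_{t_{j+2}}\tilde b_j)|\le51C^2/\sqrt r\le1/4.
\end{equation}
If $\lambda\notin\Lambda$, the left side equals $1$. This proves (a).

Conditionally on $\tau_{j+1}=0$, the mean in \eqref{final} is at most $1/2$. So we can fix $j$ and all coordinates of $\gamma$ except $k=k_{j+1}$, with $\tau_{j+1}=0$, in such a way that the mean over $k$ is at most $1/2$. Put $t=t_{j+1}$. Then $a_j=\iota_t(x\otimes q_{t,k})$ for a contraction $x$ independent of $k$. The vector $\xi_N(\gamma)$, and hence $\psi_\gamma$, is also independent of $k$. By \eqref{two}, the mean over $k$ of $\|e_{t_{j+2}}\tilde b_j\|_\gamma$ is at least $1/(4C)$. The same then holds for the larger quantity $\|e_{t_{j+2}}b_j\|_\gamma$.

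Finally, $t\in\Sigma_{j+1}$, $t_{j+2}\notin\Sigma_{j+1}$ and $z(t_{j+2})=z_t$. Therefore
\[
e_{t_{j+2}}b_j=\iota_{t_{j+2}}\kappa_{t\,t_{j+2}}\big((Ta_j)(t)\big)
\]
is the image of $\rho_t(Ta_j)$ under a fixed $*$-homomorphism. Composing $\psi_\gamma$ with this homomorphism gives the functional required in (b).
\end{proof}

\noindent{\bf Scattered algebras}

We can now prove the first main theorem. Take $Q_t=\CC$ for all $t$.

\begin{theorem}\label{scattered}
Let $1\le\alpha<\omega_1$, $K=[0,\omega^{\omega^\alpha}]$ and $\B_\Lambda=\A_\Lambda\oplus C(K)$. Then $\B_\Lambda$ is a separable scattered C*-algebra, its irreducible representations are finite dimensional, and $Sz(\B_\Lambda)=\omega^{\alpha+1}$. Moreover:
\begin{itemize}
\item[(a)] $\B_\Lambda$ is isomorphic to a complemented subspace of $\B_{\Lambda'}$ if and only if $\Lambda\setminus\Lambda'$ is bounded;
\item[(b)] $\B_\Lambda$ is isomorphic to $\B_{\Lambda'}$ if and only if $\Lambda\triangle\Lambda'$ is bounded.
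\end{itemize}
\end{theorem}
\begin{proof}
Let $I_j\subset\A_\lambda$ be the ideal of elements vanishing at all nodes of length less than $j$. Then $I_j/I_{j+1}$ is the $c_0$-sum of the finite dimensional algebras $F_t$, for $t$ of length $j$. So $i(\A_\lambda)$ is finite and $i(\A_\Lambda)\le\omega$. Hence $i(\B_\Lambda)=i(C(K))=\omega^\alpha+1$, and Theorem \ref{CY} gives the Szlenk index.

Suppose that $\Lambda_0$ is non-empty and bounded, so that its nodes have length at most some $N$. Let $t^-$ denote the parent of $t$, and consider the map
\[
a\longmapsto\big(a(t)-\kappa_{t^-t}(a(t^-))\big)_t,
\]
with the second term omitted at the roots. It takes $\iota_t(x)$ to the family with the single entry $x$. Its norm is at most $2$, and it is bounded below by $1/(N+1)$. So it is an isomorphism of $\A_{\Lambda_0}$ onto the $c_0$-sum of the $F_t$. The latter is a $c_0$-sum of matrix algebras of size at most $2^N$, and is isomorphic to $c_0$. As $C(K)\oplus c_0$ is isomorphic to $C(K)$, it follows that $\B_\Lambda$ is isomorphic to $\B_{\Lambda\cap\Lambda'}$ whenever $\Lambda\setminus\Lambda'$ is bounded. This proves sufficiency in (a) and (b).

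Conversely, suppose that $\B_\Lambda$ is isomorphic to a complemented subspace of $\B_{\Lambda'}$. Then the identities of the $\A_\lambda$, $\lambda\in\Lambda$, factor through $\B_{\Lambda'}$ with uniformly bounded norms. By Theorem \ref{local}(a), the set $\Lambda\setminus\Lambda'$ is bounded. Necessity in (b) follows by symmetry.
\end{proof}

\begin{corollary}
For $1\le\alpha<\omega_1$ there are continuum many separable C*-algebras of Szlenk index $\omega^{\alpha+1}$, none isomorphic to a complemented subspace of another. The relation $E_1$ is Borel reducible to isomorphism of separable C*-algebras of this index. Hence the latter relation is not Borel reducible to the orbit relation of any Borel action of a Polish group.
\end{corollary}
\begin{proof}
For the first statement use the sets $\Lambda=R\times\N$, where $R$ runs through an almost disjoint family of continuum many infinite subsets of $\N$. Next, $\Lambda\mapsto\B_\Lambda$ is a Borel map into the Effros space of closed subspaces of $\B_{\N^2}$, since the coordinate projection onto $\B_\Lambda$ depends strongly continuously on $\Lambda$. If $\Lambda$ is identified with its sequence of columns, the relation in Theorem \ref{scattered}(b) is $E_1$. Now apply Theorem \ref{KL}.
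\end{proof}

By contrast, $*$-isomorphism of all separable C*-algebras is reducible to such an orbit relation \cite{EF}.

\begin{remark}
The index $\omega^2$ is the first at which this can happen. Let $\A$ be separable with $Sz(\A)=\omega$. Then $i(\A)$ is finite by Theorem \ref{CY}. By the Choi--Effros lifting theorem, $\A$ is isomorphic to the sum of the quotients $\A^{(j+1)}/\A^{(j)}$, and hence to a $c_0$-sum of elementary algebras. The decomposition method then shows that $\A$ is isomorphic to $c_0$, to $(\bigoplus M_n)_{c_0}$ or to $\mathcal K(\ell_2)$. These three spaces are pairwise non-isomorphic; see \cite{Po}.
\end{remark}

\noindent{\bf Opposite algebras}

We now choose non-trivial bundles, by recursion on the length of $t\in\mathcal T_\lambda$. The algebra $P_t$ is determined by the predecessors of $t$, and its simple summands have a common size $d_t$. Put
\[
R_t=P_t\otimes C(V_t),\qquad n_t=r(\lambda)d_t,\qquad m_t=n_t^2(n_t+1)(\dim R_t)^2.
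\]
Let $Z_t=\CC P^{m_t}$, and take the bundle whose fibre at a line $z\subset\CC^{m_t+1}$ is $z\oplus\CC^{n_t}$. For a child $t'$ we have $d_{t'}=2(n_t+1)d_t$. So $d_t$ and $n_t$ depend only on $r(\lambda)$ and the length of $t$, and the ranks are bounded on each tree, as required. With the resulting algebras $\A_\lambda$, define
\[
\D_\Lambda=\Big(\bigoplus_{\lambda\in\Lambda}\A_\lambda^{\op}\oplus\bigoplus_{\lambda\notin\Lambda}\A_\lambda\Big)_{c_0}.
\]
These separable C*-algebras have only finite dimensional irreducible representations, so they are of type I and nuclear. As Banach spaces they all equal $\A_{\N^2}$.

\begin{theorem}\label{opposite}
For $\Lambda,\Lambda'\subset\N^2$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Lambda\triangle\Lambda'$ is bounded;
\item[(b)] $\D_\Lambda$ and $\D_{\Lambda'}$ are completely isomorphic;
\item[(c)] some completely bounded map $T:\D_\Lambda\to\D_{\Lambda'}$ has a bounded linear left inverse.
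\end{itemize}
In particular, no Banach space isomorphism of $\D_\Lambda$ onto $\D_\Lambda^{\op}$ is completely bounded.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b): The irreducible representations of the $\A_\lambda$ with $\lambda\in\Lambda\triangle\Lambda'$ have bounded dimension, and transposition on $M_d$ has completely bounded norm $d$. So the identity is a complete isomorphism.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a): Let $C\ge1$ bound $\|T\|_{cb}$ and the norm of a left inverse. Suppose that (a) fails, and take $\lambda\in\Lambda\triangle\Lambda'$ with $r=r(\lambda)\ge(204C^2)^2$. Theorem \ref{local} applies to the restriction of $T$ to $\A_\lambda$, with $\B=\A_{\N^2}$. The $\lambda$-component $T_\lambda$ of this restriction has completely bounded norm at most $C$ from $\A_\lambda$ to $\A_\lambda^{\op}$, or equivalently from $\A_\lambda^{\op}$ to $\A_\lambda$. Applying it to columns gives
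\begin{equation}\label{column}
\Big\|\sum_kT_\lambda(c_k)T_\lambda(c_k)^*\Big\|\le C^2\Big\|\sum_kc_k^*c_k\Big\|,
\end{equation}
where all products are taken in $\A_\lambda$.

We choose the data of Theorem \ref{local}(b) at each $t\in\mathcal T_\lambda$. Write $n=n_t$, and let $\zeta_1,\dots,\zeta_n$ now denote the standard basis of $\CC^n$. For a unit vector $\zeta\in\CC^{m_t+1}$ define $q_{\zeta,k}\in Q_t$ by
\[
q_{\zeta,k}(z)=(\Pi_z\zeta)\zeta_k^*,
\]
where $\Pi_z$ is the orthogonal projection onto the line $z$. Note that $\sum_kq_{\zeta,k}^*q_{\zeta,k}\le1$. For $x\in R_t$ put
\[
\sigma_{\zeta,k}(x)=\big(T_\lambda\iota_t(x\otimes q_{\zeta,k})\big)(t)(\CC\zeta).
\]
This is an operator on $\CC\zeta\oplus\CC^n$ with coefficients in $R_t$. It is continuous in $\zeta$, and is multiplied by $\vartheta$ when $\zeta$ is, for $|\vartheta|=1$. Hence its $R_t$-valued entries
\[
\zeta_l^*\sigma_{\zeta,k}(x)\zeta_{l'}\quad\text{and}\quad\zeta_l^*\sigma_{\zeta,k}(x)\zeta\qquad(1\le k,l,l'\le n)
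\]
are multiplied by $\vartheta$ and $\vartheta^2$ respectively. As $x$ runs through a basis of $R_t$, their coordinates are $m_t$ scalar functions of $\zeta$. By Lemma \ref{BU} these have a common zero. At that point $(1-\zeta\zeta^*)\sigma_{\zeta,k}(x)=0$ for all $x$ and $k$. Since $R_t$ is finite dimensional, there is a nearby unit vector $\zeta$ with $z_t=\CC\zeta\in Z_t^0$ and
\begin{equation}\label{row}
\|(1-\zeta\zeta^*)\sigma_{\zeta,k}(x)\|\le1/r\qquad(\|x\|\le1,\ 1\le k\le n).
\end{equation}
Put $\zeta_{t,0}=\zeta$, $\zeta_{t,k}=\zeta_k$ and $q_{t,k}=q_{\zeta,k}$.

Let $t,x,\psi$ be given by Theorem \ref{local}(b), and put $\sigma_k=\zeta\zeta^*\sigma_{\zeta,k}(x)$ with $\zeta=\zeta_{t,0}$. By \eqref{column}, $\|\sum\sigma_k\sigma_k^*\|\le C^2$. In each simple summand of the range of $\rho_t$, the projection $1\otimes\zeta\zeta^*$ has rank $d_t$. So $\sum\sigma_k\sigma_k^*$ has trace at most $d_tC^2$ there, and therefore $\|\sum\sigma_k^*\sigma_k\|\le d_tC^2$. It follows that $\sum_k\|\sigma_k\|_\psi^2\le2d_tC^2$. With \eqref{row} and $n_t=rd_t$ we obtain
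\[
\frac1{4C}\le\frac1{n_t}\sum_{k=1}^{n_t}\|\sigma_{\zeta,k}(x)\|_\psi\le C\sqrt{\frac2r}+\frac{\sqrt2}r,
\]
which contradicts the choice of $r$.

The last assertion is the case $\Lambda'=\N^2\setminus\Lambda$.
\end{proof}

\begin{corollary}
There are continuum many separable type I C*-algebras which are linearly isometric to each other but pairwise not completely isomorphic.
\end{corollary}
\begin{proof}
Take the algebras $\D_{\N\times R}$ with $R\subset\N$.
\end{proof}

\begin{remark}
The algebras $\D_\Lambda$ are not scattered. This is unavoidable for the statement about opposites, because a separable scattered C*-algebra is AF and hence $*$-isomorphic to its opposite. We do not know whether two separable scattered C*-algebras can be isomorphic without being completely isomorphic.
\end{remark}

\end{document}
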